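\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\Ub}{\overline{\mathcal U}_q(sl_2)}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GK}{\operatorname{GK}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Generalized Kashaev invariants by ordinary traces]{Generalized Kashaev invariants by ordinary traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Murakami extended Kashaev's invariant to links in closed three manifolds.
We give a short proof that this extension and its $SO(3)$ version are well defined.
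The independence of the cut component is obtained by writing the invariant as a difference of two ordinary traces.
\end{abstract}
\maketitle

\section*{Introduction}

Kashaev's invariant of a knot in $S^3$ is conjectured to determine the hyperbolic volume of the complement \cite{Ka}.
By \cite{MuMu}, it is the colored Jones invariant of the $N$ dimensional representation $V$ of quantum $sl_2$ at $q=e^{\pi i/N}$.
The quantum dimension of $V$ is zero, so the knot is cut open, and the invariant is the scalar by which the resulting $(1,1)$-tangle acts on $V$.

J.~Murakami \cite{Mu} combined this construction with Hennings' surgery invariant \cite{He}.
For a framed link $\widetilde K$ in a closed oriented three manifold, he defined a number $\GK_N(\widetilde K)$ and, for odd $N$, a variant $\GK_N^{SO(3)}(\widetilde K)$.
His main result \cite[Theorems 5 and 6]{Mu} is that they depend neither on the surgery presentation nor on the component which is cut.
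The purpose of this paper is to give an elementary proof of this result, which is Theorem~\ref{thm:main} below.

The choice of the cut component is the point which goes beyond Hennings' theory.
In \cite{Mu}, it is handled by decomposing $V\otimes V$ into indecomposable projective modules and observing that the commutant is abelian.
This is an instance of a criterion of Geer, Patureau-Mirand and Turaev \cite{GPT}.
Beliakova, Blanchet and Geer \cite{BBGe}, and De Renzi, Geer and Patureau-Mirand \cite{DGP}, later recovered Murakami's invariants from the modified trace on projective modules.
They take the existence of that trace from \cite{GKP} and \cite{BBGa} respectively.

The closest earlier argument, and the shortest we know, is that of Geer, Kujawa and Patureau-Mirand \cite[Section 3]{GKP}.
What has to be shown is that an endomorphism $f$ of $V\otimes V^*$ multiplies the coevaluation and the evaluation by the same scalar.
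They deduce this from the Krull--Schmidt theorem, Fitting's lemma, the projectivity of $V$ and the unimodularity of the category.
We keep their formulation of the problem, but need none of these four facts.
Let $W_0$ and $W_1$ be the zero weight space of $V\otimes V^*$ and the next one above it.
The coevaluation spans the kernel of $E:W_0\to W_1$, and the evaluation is the cokernel of $F:W_1\to W_0$.
Hence both scalars are equal to
$$
\tr(f|_{W_0})-\tr(f|_{W_1}).
$$
This is modelled on the classical formula for an $sl_2$ multiplicity as a difference of dimensions of weight spaces.
We know of no earlier use of it for the present purpose.

For the surgery part we claim no new idea.
It is the argument of Hennings \cite{He}, see also \cite{KaRa} and \cite{Oh1}, arranged around the Fenn--Rourke move as in \cite{RT2}.
We prove it in full, and treat the two versions of the invariant at once.
The normalizing constants, whose values are known \cite{Mu}, \cite{BBGe}, are read off from the $R$-matrix.
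So the center, the pseudo-traces and the non-integral representations used in \cite{Mu} do not appear either.

Three standard results are quoted: the ribbon structure of the quantum group (\S\ref{ss:R}), the universal tangle invariant (\S\ref{ss:univ}), and Kirby calculus for links in three manifolds (\S\ref{ss:surgery}).
The explicit formulas and the volume conjecture of \cite[\S4.6, \S5]{Mu} are not discussed.

Section 1 deals with the linear function which colors the surgery link.
Section 2 proves the independence of the surgery presentation.
Section 3 proves the trace formula and the theorem, and matches our notation with that of \cite{Mu}.

\section{The symmetric linear function $\phi$}

In this section, we fix the Hopf algebra and establish the properties of $\phi$ by looking at its monomial basis.

\subsection{Notations}
Let $N\ge 2$, $q^x=e^{\pi i x/N}$, $\{n\}=q^n-q^{-n}$, $[n]=\{n\}/\{1\}$ and $[n]!=[1]\cdots[n]$.
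Throughout the paper, either
$$
d=4N,\qquad\text{or}\qquad d=2N\ \text{ and $N$ is odd.}
$$
The second case gives the $SO(3)$ version.
Let $\A=\A_d$ be the Hopf algebra generated by $E$, $F$, $k$, where $K=k^2$ and
\begin{gather*}
kE=qEk,\quad kF=q^{-1}Fk,\quad [E,F]=\frac{K-K^{-1}}{q-q^{-1}},\quad E^N=F^N=0,\quad k^d=1,\\
\Delta(E)=1\otimes E+E\otimes K,\quad \Delta(F)=K^{-1}\otimes F+F\otimes 1,\quad \Delta(k)=k\otimes k,\\
\epsilon(E)=\epsilon(F)=0,\quad \epsilon(k)=1,\quad S(E)=-EK^{-1},\quad S(F)=-KF,\quad S(k)=k^{-1}.
\end{gather*}
The monomials $E^aF^bk^c$ with $0\le a,b\le N-1$ and $c\in\Z/d$ form a basis.

Let $J$ be $\Z/4N$ if $d=4N$, and its subgroup of even classes if $d=2N$, so that $|J|=d$.
For $j\in J$, put $P_j=\frac1d\sum_{c\in\Z/d}q^{-cj/2}k^c$.
Then $kP_j=q^{j/2}P_j$ and $P_jE=EP_{j-2}$.

\subsection{The ribbon structure}\label{ss:R}
By \cite[Section 4]{FGST}, see also \cite[Section 2]{BBGe}, $\A_{4N}$ is a ribbon Hopf algebra with the $R$-matrix
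\begin{equation}\label{eq:R}
R=\sum_{m=0}^{N-1}\sum_{j\in J}\gamma_m\,P_jE^m\otimes k^jF^m,
\qquad \gamma_m=\frac{\{1\}^m}{[m]!}\,q^{m(m-1)/2},
\end{equation}
and the balancing element $g=K^{N+1}=K^{1-N}$.
(In these references $P_j$ is written out as a sum.)
Since $k^{2N}$ is central and grouplike, the quotient $\A_{2N}$ inherits this structure, with the same formulas.
Write $R=\sum\alpha\otimes\beta$ and $u=\sum S(\beta)\alpha$.
As in every ribbon Hopf algebra, $u^{-1}=\sum\beta S^2(\alpha)$, the ribbon element $v=g^{-1}u$ is central, and
\begin{equation}\label{eq:ribbon}
S^2(x)=gxg^{-1},\qquad S(v)=v,\qquad \Delta(v)=(R_{21}R)^{-1}(v\otimes v).
\end{equation}

\subsection{Properties of $\phi$}
Define a linear function $\phi$ on $\A$ by
\begin{equation}\label{eq:phi}
\phi(E^aF^bk^c)=\zeta_d\,\delta_{a,N-1}\,\delta_{b,N-1}\,\delta_{c,0},
\qquad \zeta_d=-\sqrt{\frac d2}\;\frac{([N-1]!)^2}{N}.
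\end{equation}

\begin{lemma}\label{lem:phi}
For all $x,y\in\A$,
$$
\phi(xy)=\phi(yx),\qquad \phi(S(x))=\phi(x),\qquad (\id\otimes\phi)\Delta(x)=\phi(x)\,g.
$$
\end{lemma}

\begin{proof}
The commutator $[E,F]$ removes one $E$ and one $F$ from a word.
So, in a word with fewer than $N$ letters $E$, or fewer than $N$ letters $F$, we may interchange an adjacent $E$ and $F$ without changing the value of $\phi$.
We use this freely, and take $x=E^aF^bk^c$.

For the first identity it suffices to let $y$ be a generator.
We have
$$
\phi(xE)=q^c\phi(Ex),\qquad \phi(xF)=q^{-c}\phi(Fx),\qquad \phi(xk)=q^{b-a}\phi(kx).
$$
In each equation, both sides vanish unless the exponent of $q$ is zero.

The element $S(x)$ is a multiple of $F^bE^ak^{2b-2a-c}$.
Thus both sides of the second identity vanish unless $x=E^{N-1}F^{N-1}$.
In that case $S(x)=(KF)^{N-1}(EK^{-1})^{N-1}=F^{N-1}E^{N-1}$.

Finally, expand $\Delta(x)=\Delta(E)^a\Delta(F)^b(k^c\otimes k^c)$.
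A term has $N-1$ letters $E$ and $N-1$ letters $F$ in its right factor only if $a=b=N-1$ and the term is $K^{1-N}k^c\otimes E^{N-1}F^{N-1}k^c$.
This gives the third identity.
\end{proof}

\subsection{The normalizing constants}
Put $\psi_\pm=\phi(gv^{\mp1})$.
These will be the values of the unknots with framing $\pm1$.

\begin{lemma}\label{lem:gauss}
$|\psi_+|=|\psi_-|=1$.
\end{lemma}

\begin{proof}
We have $gv=u$ and $S(gv^{-1})=u^{-1}$, so $\psi_\pm=\phi(u^{\mp1})$.
Substituting \eqref{eq:R} in the formulas for $u^{-1}$ and $u$ gives
$$
u^{\mp1}=\sum_{m=0}^{N-1}\sum_{j\in J}\omega_m^\pm\,\gamma_m\,q^{\pm(j^2/2-mj)}\,F^mE^mP_{j-2m},
$$
where $\omega_m^+=q^{2m}$ and $\omega_m^-=(-1)^mq^{-m(m+1)}$.
Only $m=N-1$ contributes to $\phi$, and the constant term of each $P_j$ is $1/d$.
Hence
$$
|\psi_\pm|=\frac{|\zeta_d\,\gamma_{N-1}|\,|G|}{d},\qquad G=\sum_{j\in J}q^{j^2/2-(N-1)j}.
$$
Since $\prod_{n=1}^{N-1}2\sin(\pi n/N)=N$, we have $|\zeta_d\gamma_{N-1}|=\sqrt{d/2}$.
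Moreover,
$$
|G|^2=\sum_{s\in J}q^{s^2/2-(N-1)s}\sum_{j\in J}q^{js}=2d,
$$
because the inner sum is $d$ for $s=0,2N$ and is zero for the other $s\in J$.
For $d=2N$, this last assertion uses that $N$ is odd.
\end{proof}

\section{Invariance under surgery moves}

In this section, the cut component is kept fixed and the surgery presentation varies.

\subsection{Colored tangles}\label{ss:univ}
All links and tangles are framed and oriented.
Diagrams are read from bottom to top.
A strand colored by a module $W$ stands for $W$ where it points down and for $W^*$ where it points up.

The universal invariant of a diagram is obtained by putting $R^{\pm1}$ at the crossings and $g^{\pm1}$ or $1$ at the extrema, and multiplying along each component.
Color each arc of a tangle $T$ by a finite dimensional $\A$-module.
Color each closed component by a \emph{symmetric linear function}, that is, by $t\in\A^*$ with $t(xy)=t(yx)$.
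Letting the word of each arc act on its module, and evaluating the word of each closed component by its color, we get a linear map $\langle T\rangle$.
We use the following standard properties, which hold for any finite dimensional ribbon Hopf algebra \cite{La}, \cite{RT1}, \cite{He}, \cite{Oh1}, \cite[Chapter 4]{Oh2}.

\begin{itemize}
\item[(U1)] $\langle T\rangle$ is an isotopy invariant.
Reversing a closed component has the same effect as replacing its color $t$ by $t\circ S$.

\item[(U2)] If there is no closed component, $\langle T\rangle$ is the Reshetikhin--Turaev operator.
In particular it is $\A$-linear, and parallel strands may be treated as one strand colored by the tensor product.
A positive full twist of one framed strand acts by $v^{-1}$, and the square of the positive crossing acts by $R_{21}R$.

\item[(U3)] Closing a rightmost downward arc with word $y$ around the right side gives a closed component with word $gy$.
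For an arc colored by $W$, the cup and the cap are the $\A$-linear maps
$$
\coev(1)=\sum_i e_i\otimes e^i\in W\otimes W^*,\qquad \ev(w\otimes\xi)=\xi(gw),
$$
where $e_i$, $e^i$ are dual bases.
If the arc is closed by one of them and receives the color $\tr_W$, the operator is composed with that map.
\end{itemize}

The next fact is also well known, compare \cite{BBGe} and \cite{DGP}, and we include its proof.

\begin{lemma}\label{lem:linear}
$\langle T\rangle$ is $\A$-linear for every colored tangle $T$.
\end{lemma}

\begin{proof}
Present $T$ as the right closure of some arcs of a tangle without closed components, and color these arcs by the regular representation.
We start from an $\A$-linear map by (U2), and close the arcs one at a time.
So let $X\in\Hom_\C(W,W')\otimes\A$ satisfy $\Delta(h)X=X\Delta(h)$ for all $h\in\A$, and put $\chi(y)=t(gy)$ with $t$ symmetric.
In Sweedler's notation,
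$$
\chi\bigl(h_{(1)}yS(h_{(2)})\bigr)=t\bigl(gS^{-1}(h_{(2)})h_{(1)}y\bigr)=\epsilon(h)\chi(y).
$$
Applying $\id\otimes\chi$ to $(h_{(1)}\otimes h_{(2)})X(1\otimes S(h_{(3)}))=X(h\otimes1)$, we see that $(\id\otimes\chi)(X)$ commutes with $h$.
\end{proof}

\subsection{Links in three manifolds}\label{ss:surgery}
Let $M$ be a closed connected oriented three manifold, and let $\widetilde K$ be a link in $M$ with $r\ge1$ components.
A \emph{surgery presentation} of $(M,\widetilde K)$ is a link $\widehat K\cup L$ in $S^3$ such that surgery along $L$ gives $M$ and turns $\widehat K=K_1\cup\dots\cup K_r$ into $\widetilde K$.
Let $s_+(L)$ and $s_-(L)$ be the numbers of positive and negative eigenvalues of the linking matrix of $L$.

We quote the theorem of Kirby and Fenn--Rourke \cite{FR} in its form for pairs \cite{RT2}, \cite[Chapter II, \S3]{Tu}.
\emph{If two pairs are related by an orientation preserving diffeomorphism, their surgery presentations are related by isotopies, reversals of components of $L$, and the following move and its inverse, with the components of $\widehat K$ corresponding as under the diffeomorphism.
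Delete from $L$ an unknot with framing $\pm1$, and give a $\mp1$ full twist to the bundle of framed strands passing through its spanning disk.}
The bundle may be empty, and may contain strands of both $L$ and $\widehat K$.

Let $T_i$ be the $(1,1)$-tangle obtained from $\widehat K\cup L$ by cutting $K_i$.
Its isotopy class is determined by the link and the component $K_i$.

\begin{proposition}\label{prop:surgery}
Color the arc of $T_i$ by a module $W$, the other components of $\widehat K$ by symmetric linear functions, and all components of $L$ by $\phi$.
Then
$$
\psi_+^{-s_+(L)}\,\psi_-^{-s_-(L)}\,\langle T_i\rangle\in\End_\A(W)
$$
depends only on the colored pair $(M,\widetilde K)$ and its $i$-th component.
\end{proposition}

\begin{proof}
The expression is defined by Lemmas \ref{lem:phi} and \ref{lem:gauss}.
By (U1) and $\phi\circ S=\phi$, isotopies and reversals do not change it.

Consider the move, with the cut point placed outside the ball in which it occurs.
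It suffices to compare the words on the strands inside this ball.
We may therefore color these strands by the regular representation, which is faithful, and treat the bundle as a single strand by (U2).
With a suitable orientation, the unknot is the right closure of the second strand of a tangle whose invariant is
$$
(R_{21}R)^{\pm1}(1\otimes v^{\mp1})=(v^{\pm1}\otimes1)\,\Delta(v^{\mp1}).
$$
Here we used \eqref{eq:ribbon}.
Since $1\otimes g=(g^{-1}\otimes1)\Delta(g)$, (U3) and Lemma~\ref{lem:phi} show that the unknot acts on the bundle by
$$
v^{\pm1}g^{-1}\,(\id\otimes\phi)\Delta(gv^{\mp1})=\psi_\pm\,v^{\pm1}.
$$
This is $\psi_\pm$ times the $\mp1$ full twist.
On the other hand, the linking matrix before the move is congruent to the direct sum of $(\pm1)$ and the linking matrix after it.
So the move lowers $s_\pm(L)$ by one and preserves $s_\mp(L)$, and the factor $\psi_\pm$ cancels.
\end{proof}

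\section{The generalized Kashaev invariant}

In this section, we color $\widehat K$ by the $N$ dimensional representation and remove the dependence on the cut component.

\subsection{A trace formula}
Let $V$ be the module with basis $e_0,\dots,e_{N-1}$ and action
$$
k\,e_i=q^{(N-1)/2-i}e_i,\qquad E\,e_i=[i][N-i]\,e_{i-1},\qquad F\,e_i=e_{i+1},
$$
where $e_{-1}=e_N=0$.
Since $k^{2N}$ acts by $(-1)^{N-1}$, it is an $\A$-module for both values of $d$.
The eigenvalues of $k$ are distinct and $[i][N-i]\ne0$ for $0<i<N$, so $V$ is simple.
For $n=0,1$, let $W_n$ be the eigenspace of $k$ in $V\otimes V^*$ with eigenvalue $q^n$.

\begin{lemma}\label{lem:trace}
Let $f\in\End_\A(V\otimes V^*)$ and $\tau(f)=\tr(f|_{W_0})-\tr(f|_{W_1})$.
Then
$$
f\circ\coev=\tau(f)\coev,\qquad \ev\circ f=\tau(f)\ev.
$$
\end{lemma}

\begin{proof}
The vector $w_{i,j}=e_i\otimes e^j$ has eigenvalue $q^{j-i}$.
As $q$ has order $2N$, the space $W_0$ has the basis $w_{i,i}$ $(0\le i\le N-1)$, and $W_1$ has the basis $w_{i-1,i}$ $(1\le i\le N-1)$.
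For $1\le i\le N-1$, with $w_{N-1,N}=0$, we have
$$
E\,w_{i,i}\in\C^\times w_{i-1,i}+\C\,w_{i,i+1},\qquad
F\,w_{i-1,i}\in w_{i,i}+\C\,w_{i-1,i-1}.
$$
By triangularity, $E:W_0\to W_1$ is surjective and $F:W_1\to W_0$ is injective.
Now $E\circ\coev=0$ and $\ev\circ F=0$, while $\coev$ and $\ev|_{W_0}$ are nonzero.
Counting dimensions, we get exact sequences
$$
0\to\C\xrightarrow{\ \coev\ }W_0\xrightarrow{\ E\ }W_1\to0,
\qquad
0\to W_1\xrightarrow{\ F\ }W_0\xrightarrow{\ \ev\ }\C\to0.
$$
Since $f$ commutes with $k$, $E$ and $F$, it acts on both sequences.
By additivity of the trace, it acts on each copy of $\C$ by $\tau(f)$.
This proves the first identity, and the second one on $W_0$.
On the other eigenspaces of $k$, both $\ev$ and $\ev\circ f$ vanish.
\end{proof}

\subsection{The main theorem}
Color the arc of $T_i$ by $V$, the other components of $\widehat K$ by $\tr_V$, and the components of $L$ by $\phi$.
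By Lemma~\ref{lem:linear} and Schur's lemma, $\langle T_i\rangle=a_i\id_V$ for a scalar $a_i$.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $d=4N$, or let $N\ge3$ be odd and $d=2N$.
Let $\widetilde K$ be a nonempty framed oriented link in a closed connected oriented three manifold $M$.
Then the number
\begin{equation}\label{eq:GK}
\psi_+^{-s_+(L)}\,\psi_-^{-s_-(L)}\,a_i
\end{equation}
depends neither on $i$ nor on the surgery presentation.
Thus it is an invariant of $(M,\widetilde K)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:surgery}, it remains to show that $a_i=a_j$ for $i\ne j$.
Pull a small arc of $K_i$ below the rest of the diagram and a small arc of $K_j$ above it.
Turning them over if necessary, we may assume that they are the cup and the cap of (U3).
Removing both leaves a tangle $T$, and $f=\langle T\rangle$ belongs to $\End_\A(V\otimes V^*)$ by Lemma~\ref{lem:linear}.

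If we put back only the cap, we get $T_i$ with its upper end bent down.
If we put back only the cup, we get $T_j$ with its lower end bent up.
Hence
$$
\ev\circ f=\ev\circ(\langle T_i\rangle\otimes\id)=a_i\ev,\qquad
f\circ\coev=(\langle T_j\rangle\otimes\id)\circ\coev=a_j\coev.
$$
By Lemma~\ref{lem:trace}, $a_i=\tau(f)=a_j$.
\end{proof}

\subsection{Relation to the original definition}
The number \eqref{eq:GK} is $\GK_N(\widetilde K)$ for $d=4N$ and $\GK_N^{SO(3)}(\widetilde K)$ for $d=2N$, normalized as in Theorems 5 and 6 of \cite{Mu}.
Here is the dictionary.

The algebra $\Ub$ of \cite{Mu} is the subalgebra of $\A_{4N}$ generated by $E$, $F$, $K$.
On it, \eqref{eq:phi} is Murakami's function $\phi(x)=\mu(K^{N+1}x)$, where $\mu$ is his right integral.
Our $V$ is his $U_N^{+,+}$, our $\tr_V$ is his $T_N$, and our $\psi_\pm$ is his $\psi_\phi(U_\pm)$.
On integral weights $\sum_jP_j\otimes k^j$ acts as $q^{H\otimes H/2}$, where $q^H=K$.
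So $a_i$ is the scalar he denotes by $A_{N,\dots,N,\phi,\dots,\phi}(T)$.
For odd $N$, his $\phi^{SO(3)}(x)$ is $\phi\bigl(x(1+K^N)\bigr)/\sqrt2$.
This is the function \eqref{eq:phi} for $d=2N$, composed with the projection $\A_{4N}\to\A_{2N}$.

\begin{remark}
Murakami's formulas make sense because the words of a link or a $(1,1)$-tangle lie in $\Ub$.
Our proof does not need this known fact, but it is visible in \eqref{eq:R}.
The subalgebra $\Ub$ is the fixed algebra of the automorphism $k\mapsto-k$, $E\mapsto E$, $F\mapsto F$.
Applying this automorphism to one leg of $R^{\pm1}$ multiplies the other leg by the central element $K^N$, whose square is $1$.
Two distinct components cross an even number of times, and a self-crossing contributes twice.
So the universal invariant is fixed by the automorphism in each tensor factor.
\end{remark}

\begin{remark}
Proposition~\ref{prop:surgery} also gives the center valued invariants of \cite[Theorem 3]{Mu}.
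A symmetric linear function $t$ on $\Ub$ vanishes on $E^aF^bK^c$ for $a\ne b$, as one sees by conjugating with $K$.
It is therefore invariant under conjugation by $k$, and its extension by zero on $k\,\Ub$ is symmetric on $\A_{4N}$.
A color $(t,z)$ of \cite{Mu}, with $z$ central, has the same effect as the function $x\mapsto t(zx)$.
It remains to take for $W$ the regular representation.
\end{remark}

\end{document}
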